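\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}

\title{Null controllability of Grushin-type operators\\ in dimension two: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider the heat equation for $\partial_x^2+|x|^{2\gamma}\partial_y^2$ on $(-1,1)\times(0,1)$,
controlled from a strip $(a,b)\times(0,1)$ with $0<a<b<1$. By a theorem of Beauchard, Cannarsa
and Guglielmi, it is null controllable in every time if $\gamma<1$, only after a positive minimal
time if $\gamma=1$, and never if $\gamma>1$. We give a short, self-contained proof.
Each Fourier mode is controlled by an explicit formula: we cut off the free solution in time and
remove the error by a Neumann series in $x$. The only tools are Cauchy's inequalities and
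integration by parts. A weighted version of the formula also recovers the known value $a^2/2$ of
the minimal time.
\end{abstract}

\section{Introduction}

\subsection{Main result}

Fix $\gamma>0$ and $0<a<b<1$, and put $\Omega=(-1,1)\times(0,1)$, $\omega=(a,b)\times(0,1)$.
This article is about the control system
\begin{equation}\label{Grushin}
\left\lbrace\begin{array}{ll}
\partial_t f-\partial_x^2f-|x|^{2\gamma}\partial_y^2f=1_\omega u & \text{in }(0,T)\times\Omega\,,\\
f=0 & \text{on }(0,T)\times\partial\Omega\,,\\
f(0)=f_0 & \text{in }\Omega\,.
\end{array}\right.
\end{equation}
The diffusion in $y$ disappears on the line $x=0$, which lies at distance $a$ from the region
where the control $u$ acts.

\begin{Def}[Null controllability]
A control $u\in L^2((0,T)\times\Omega)$ {\em steers $f_0$ to zero in time $T$} if the corresponding
solution of \eqref{Grushin} vanishes at $t=T$. We call \eqref{Grushin} {\em null controllable in
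time $T$} when each $f_0\in L^2(\Omega)$ has such a control.
\end{Def}

Our purpose is to give a simple proof of the following theorem.

\begin{thm}[Beauchard, Cannarsa and Guglielmi \cite{BCG}]\label{Main}
The exponent $\gamma$ separates three regimes.
\begin{enumerate}
\item For $0<\gamma<1$, null controllability of \eqref{Grushin} holds in every time $T>0$.
\item For $\gamma=1$, there is $T^*\in(0,\infty)$ such that it holds for all $T>T^*$ and fails
for all $T<T^*$.
\item For $\gamma>1$, it fails for every $T>0$.
\end{enumerate}
\end{thm}

The observability theorem of \cite{BCG} is the dual form of this statement. We work directly with
controls and do not need duality. As a complement, our construction also gives the value of $T^*$.
This value is known: see \cite{BMM} for two symmetric strips and \cite{ABM} for one strip.

\begin{thm}\label{Sharp}
For $\gamma=1$, the minimal time is $T^*=a^2/2$.
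\end{thm}

\subsection{Motivation and bibliographical comments}

\subsubsection{Earlier proofs}

The general scheme goes back to \cite{BCG}, and we keep it. One expands in Fourier series in $y$.
The $n$th mode solves a one-dimensional heat equation with potential $(n\pi)^2|x|^{2\gamma}$, and
it decays at a rate of order $n^{2/(1+\gamma)}$. The main difficulty is to show that controlling
this mode costs at most $e^{Cn}$, with $C$ independent of $T$, up to a factor independent of $n$.

In \cite{BCG} this comes from a Carleman estimate, with different weights for $\gamma\geqslant1/2$
and $\gamma<1/2$. Beauchard, Miller and Morancey \cite{BMM} use transmutation and observability of
a wave equation. Allonsius, Boyer and Morancey \cite{ABM} use the moment method, which requires
spectral gap estimates and bounds on biorthogonal families. Beauchard, Dard\'e and Ervedoza
\cite{BDE} obtain sharp times for boundary observation by Carleman estimates. The recent
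extensions to other geometries rely on moments and transmutation \cite{V26}, or on spectral
inequalities and the Lebeau--Robbiano iteration \cite{HWY}. For the optimal observability constant
of the one-dimensional heat equation with a bounded time-independent potential, see Zhu and Zhuge
\cite{ZZ}.

None of these tools or results is used below. The cost estimate follows from two short lemmas,
which treat all $\gamma$ at once and use only the size of the potential.

\subsubsection{Solving the heat equation sideways}

The idea of controlling the heat equation with solutions that have compact support in time is due
to Jones \cite{Jones} and Littman \cite{Littman}. The works closest to our construction are those
of Guo and Littman \cite{GL}, who solve a Cauchy problem in the space variable with Gevrey data in
time, and of Martin, Rosier and Rouchon \cite{MRR}, whose flatness method handles rough coefficients
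by series of iterated integrals. Gluing two solutions with a cutoff in space is also classical; see
\cite{DK} for its use with the Grushin equation.

What we add is a version of this method in which the size of the potential is easy to follow. We
cut off the whole free solution, rather than a boundary trace, and treat the error as a source term.
The potential stays inside the Neumann series, where one binomial inequality separates it from the
time derivatives. We are not aware of an earlier proof of Theorem~\ref{Main} along these lines.

\subsubsection{Concentration of the ground states}

As in \cite{BCG}, the negative statements come from the concentration of ground states near $x=0$.
We measure it with Agmon's identity \cite{Agmon} instead of a comparison principle. Agmon estimates
have been used for this purpose before, for instance in \cite{V25}.

\subsection{Structure of the article}

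Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{Main}. After the preliminaries of
Subsections~\ref{sub:Fourier}--\ref{sub:diss}, the controls are built in Subsection~\ref{sub:pos},
an uncontrollable initial state is given in Subsection~\ref{sub:neg}, and Subsection~\ref{sub:end}
concludes. Theorem~\ref{Sharp} is proved in Section~\ref{sec:sharp}, which is not needed for
Theorem~\ref{Main}. Section~\ref{sec:ccl} discusses the limits of the method.

\section{Proof of Theorem \ref{Main}}\label{sec:proof}

We write $I=(-1,1)$ and $\|\cdot\|$ for the norm of $L^2(I)$. To each $n\geqslant1$ we attach
$$\mu=n\pi\,,\qquad \ell=\mu^{\frac1{1+\gamma}}\,,\qquad
q(x)=\mu^2|x|^{2\gamma}=\ell^2|\ell x|^{2\gamma}\,.$$
Constants denoted by $C$ never depend on $n$ or on the initial state.

\subsection{Well posedness and Fourier decomposition}\label{sub:Fourier}

Let $G$ be the Friedrichs extension in $L^2(\Omega)$ of the nonnegative symmetric operator
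$-\partial_x^2-|x|^{2\gamma}\partial_y^2$ on $C_0^\infty(\Omega)$. As in \cite{BCG}, the solution of
\eqref{Grushin} is
$$f(t)=e^{-tG}f_0+\int_0^te^{-(t-s)G}\,1_\omega u(s)\,ds\,.$$
Set $\varphi_n(y)=\sqrt2\sin(n\pi y)$, and let $A_n=-\partial_x^2+q$ with domain $H^2\cap H^1_0(I)$.
For $v\in D(A_n)$, the product $v(x)\varphi_n(y)$ lies in $H^2\cap H^1_0(\Omega)\subset D(G)$, and
$G(v\varphi_n)=(A_nv)\varphi_n$. Orthonormal eigenbases of the operators $A_n$ therefore give an
orthonormal eigenbasis of $G$. Hence, if $f_n$, $u_n$, $f_{0,n}$ are the coefficients of $f$, $u$,
$f_0$ in the basis $(\varphi_n)$, then $f_n$ is the solution, given by Duhamel's formula, of
\begin{equation}\label{mode}
\partial_tf_n+A_nf_n=1_{(a,b)}u_n\,,\qquad f_n(0)=f_{0,n}\,.
\end{equation}
We denote by $\lambda_n>0$ the smallest eigenvalue of $A_n$, and by $v_n$ a corresponding real
eigenfunction with $\|v_n\|=1$.

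\subsection{Strategy for the proof of Theorem \ref{Main}}

To control \eqref{mode}, we multiply the free solution by a cutoff that goes from $1$ to $0$ between
the times $\tau$ and $T$. This leaves an error of size $e^{-\lambda_n\tau}$ on the whole interval $I$.
We cancel it by integrating the equation in $x$, from both ends of $I$ towards $(a,b)$. This
operation preserves the support in time and costs a factor $e^{2\mu}$. The mismatch between the two
corrections on $(a,b)$ provides the control.

In the opposite direction, $v_n$ is of size at most $e^{-c\mu}$ on $(a,b)$, so a control has very
little effect on it. In both directions, everything is decided by comparing $\lambda_nT$ with $\mu$.

\subsection{Dissipation speed}\label{sub:diss}

\begin{Prop}\label{Prop:eig}
For all $n\geqslant1$ we have $\lambda_n\leqslant4\ell^2$. If $\gamma\leqslant1$, we also have
$\lambda_n\geqslant\ell^2/2$.
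\end{Prop}

\noindent\textbf{Proof:} The substitution $s=\ell x$ in the Rayleigh quotient gives
\begin{equation}\label{Rayleigh}
\frac{\lambda_n}{\ell^2}=\min\Big\{Q(\psi)\,;\ \psi\in H^1_0(-\ell,\ell),\ \int\psi^2=1\Big\},
\quad Q(\psi)=\int\big(\psi'^2+|s|^{2\gamma}\psi^2\big)\,ds\,.
\end{equation}
Since $\ell>1$, we may take $\psi(s)=\cos(\pi s/2)1_{(-1,1)}(s)$, for which
$Q(\psi)\leqslant\pi^2/4+1<4$.

If $\gamma\leqslant1$, the function $m(s)=\max\{-1,\min\{s,1\}\}$ satisfies $|m(s)|\leqslant|s|^\gamma$.
So, for every $\psi\in H^1_0(-\ell,\ell)$,
$$\int_{|s|<1}\psi^2=\int m'\psi^2=-2\int m\psi\psi'\leqslant Q(\psi)
\qquad\text{and}\qquad\int_{|s|>1}\psi^2\leqslant Q(\psi)\,.$$
Adding these inequalities gives the lower bound. $\Box$

\subsection{Proof of the positive statements}\label{sub:pos}

\begin{Prop}\label{Prop:cost}
Let $0<\tau<T$. There is $C=C(\tau,T,a,b)$ such that, for all $n\geqslant1$ and $f_{0,n}\in L^2(I)$,
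some control $u_n$ gives $f_n(T)=0$ in \eqref{mode} and satisfies
$$\|u_n\|_{L^2((0,T)\times I)}\leqslant Ce^{2\mu-\lambda_n\tau}\|f_{0,n}\|\,.$$
\end{Prop}

Put $L=\partial_t-\partial_x^2+q$ and $g(t)=e^{-tA_n}f_{0,n}$. For $\tau<t<T$, let
$$\rho(t)=c\,\exp\Big(-\frac1{(t-\tau)^2}-\frac1{(T-t)^2}\Big)\,,\qquad h(t)=\rho(t)g(t)\,,$$
where $c$ is chosen so that $\int_\tau^T\rho=1$. Extend $\rho$ and $h$ by zero to all
$t\in\mathbb R$. The first lemma bounds the time derivatives of $h$, and the second solves $Lw=h$
from either end of $I$.

\begin{Lem}\label{Lem:h}
The function $h$ belongs to $C^\infty(\mathbb R;L^2(I))$, and
\begin{equation}\label{Gevrey}
\|\partial_t^jh(t)\|\leqslant M\,\frac{(2j)!}{8^j}\qquad\forall\,t\in\mathbb R\,,\ j\geqslant0\,,
\end{equation}
with $M=C(\tau,T)\,e^{-\lambda_n\tau}\|f_{0,n}\|$.
\end{Lem}

\noindent\textbf{Proof:} By its eigenfunction expansion, $g$ is holomorphic for
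$\operatorname{Re}z>0$, and $\|g(z)\|\leqslant e^{-\lambda_n\tau}\|f_{0,n}\|$ for
$\operatorname{Re}z\geqslant\tau$. Let $t\in(\tau,T)$ and $r=\frac12\min\{t-\tau,T-t\}$.
On the disc $|z-t|\leqslant r$, the numbers $z-\tau$ and $T-z$ have arguments in $[-\pi/6,\pi/6]$,
and one of them has modulus at most $3r$. For such arguments,
$\operatorname{Re}\zeta^{-2}\geqslant\frac12|\zeta|^{-2}$. Thus the holomorphic extension of $\rho$
is bounded by $ce^{-1/(18r^2)}$ on the disc, and Cauchy's inequalities give
$$\|\partial_t^jh(t)\|\leqslant c\,j!\,r^{-j}e^{-1/(18r^2)}\,e^{-\lambda_n\tau}\|f_{0,n}\|\,.$$
In particular all derivatives tend to zero at $\tau$ and $T$, so $h$ is smooth on $\mathbb R$.
To obtain \eqref{Gevrey}, use $r^{-j}\leqslant j!\,8^{-j}e^{8/r}$ and $(j!)^2\leqslant(2j)!$, and
note that $8/r-1/(18r^2)$ is bounded above. $\Box$

\begin{Lem}\label{Lem:side}
There are $w_-,w_+\in C(\mathbb R;H^2(I))\cap C^1(\mathbb R;L^2(I))$, vanishing for
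$t\notin(\tau,T)$, such that
$$Lw_\pm=h\,,\qquad w_\pm(t,\pm1)=0\,,\qquad\|w_\pm(t)\|_{H^2(I)}\leqslant CMe^{2\mu}\,,$$
where $C$ is an absolute constant.
\end{Lem}

\noindent\textbf{Proof:} We construct $w_-$; the reflection $x\mapsto-x$ then gives $w_+$. Let
$$K\psi(x)=\int_{-1}^x(x-s)\psi(s)\,ds\,.$$
This operator is bounded from $L^2(I)$ to $H^2(I)$, with $(K\psi)''=\psi$ and $K\psi(-1)=0$.
For $k\geqslant1$, the kernel of $K^k$ is $(x-s)^{2k-1}/(2k-1)!$ for $0<x-s<2$. By Young's
convolution inequality, $\|K^k\psi\|\leqslant\frac{4^k}{(2k)!}\|\psi\|$, and this also holds for $k=0$.
Define
$$p_k=\big((\partial_t+q)K\big)^kh\qquad(k\geqslant0)\,.$$
These functions belong to $C^\infty(\mathbb R;L^2(I))$ and vanish for $t\notin(\tau,T)$.

Expand the power into $2^k$ terms. The derivative $\partial_t$ commutes with $K$ and $q$, the
kernel of $K$ is nonnegative, and $|q|\leqslant\mu^2$. So we have the pointwise bound
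\begin{equation}\label{words}
|p_k|\leqslant\sum_{i+j=k}\binom kj\,\mu^{2i}\,K^k|\partial_t^jh|\,.
\end{equation}
Since $\binom kj\leqslant\binom{2k}{2j}=\frac{(2k)!}{(2i)!\,(2j)!}$, it follows from \eqref{Gevrey} that
\begin{equation}\label{sum}
\sum_{k\geqslant0}\sup_t\|p_k(t)\|
\leqslant\sum_{i,j\geqslant0}\frac{4^{i+j}\mu^{2i}}{(2i)!\,(2j)!}\,M\,\frac{(2j)!}{8^j}
=2M\cosh(2\mu)\,.
\end{equation}
Hence the series $w_-=-\sum_{k\geqslant0}Kp_k$ converges in $H^2(I)$, uniformly in $t$, and satisfies
the stated bound and boundary condition. The series of time derivatives converges uniformly in
$L^2(I)$, because $\partial_tKp_k=p_{k+1}-qKp_k$. Finally $LKp_k=p_{k+1}-p_k$, so the series for
$Lw_-$ telescopes to $p_0=h$. $\Box$

\medskip
\noindent\textbf{Proof of Proposition \ref{Prop:cost}:} Let $\chi(t)=\int_t^T\rho$, so that
$\chi(0)=1$, $\chi(T)=0$ and $L(\chi g)=-h$. Fix a smooth function $\eta(x)$ equal to $1$ on $[-1,a]$
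and to $0$ on $[b,1]$, and set
$$f_n=\chi g+\eta w_-+(1-\eta)w_+\,.$$
Then $f_n(0)=f_{0,n}$, $f_n(T)=0$ and $f_n(t,\pm1)=0$ for $t>0$. In $Lf_n$ the terms containing $h$
cancel, and what remains is
\begin{equation}\label{control}
u_n:=Lf_n=-2\eta'\,\partial_x(w_--w_+)-\eta''\,(w_--w_+)\,.
\end{equation}
This function vanishes for $x\notin(a,b)$. As $f_n$ is continuous on $[0,T]$ and $C^1$ on $(0,T]$
in $L^2(I)$, with $f_n(t)\in D(A_n)$ for $t>0$, it is the solution of \eqref{mode} for this control.
The bound on $u_n$ follows from Lemmas~\ref{Lem:h} and~\ref{Lem:side}. $\Box$

\medskip
Suppose now that $\sup_n(2\mu-\lambda_n\tau)<\infty$ for some $\tau\in(0,T)$. Given
$f_0\in L^2(\Omega)$, the controls of Proposition~\ref{Prop:cost} satisfy
$\|u_n\|_{L^2}\leqslant C\|f_{0,n}\|$. By Parseval's identity, $u=\sum_nu_n\varphi_n$ belongs to
$L^2((0,T)\times\Omega)$, and it steers $f_0$ to zero in time $T$. By Proposition~\ref{Prop:eig},
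this applies
\begin{itemize}
\item for $\gamma<1$ and every $T>0$, with $\tau=T/2$, since $\lambda_n/\mu\to\infty$;
\item for $\gamma=1$ and every $T>4$, with $\tau=4$, since $\lambda_n\geqslant\mu/2$.
\end{itemize}

\subsection{Proof of the negative statements}\label{sub:neg}

For real $v\in D(A_n)$ and $\Phi\in C^1([-1,1])$, one integration by parts gives Agmon's identity
\begin{equation}\label{Agmon}
\int_I(A_nv)\,e^{2\Phi}v\,dx=\int_I\Big[\big((e^\Phi v)'\big)^2+(q-\Phi'^2)e^{2\Phi}v^2\Big]dx\,.
\end{equation}

\begin{Lem}\label{Lem:Agmon}
For every $\theta\in(0,1)$, there is $C=C(\theta,\gamma)$ such that
$$\|v_n\|_{L^2(a,b)}\leqslant C\exp\Big(-\theta\mu\,\frac{a^{1+\gamma}}{1+\gamma}\Big)
\qquad\forall\,n\geqslant1\,.$$
\end{Lem}

\noindent\textbf{Proof:} Apply \eqref{Agmon} with $v=v_n$ and
$\Phi(x)=\theta|\ell x|^{1+\gamma}/(1+\gamma)$. Since $\Phi'^2=\theta^2q$ and
$\lambda_n\leqslant4\ell^2$, we get
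$\int_I\big[4-(1-\theta^2)|\ell x|^{2\gamma}\big]e^{2\Phi}v_n^2\geqslant0$. Therefore
\begin{align*}
\int_Ie^{2\Phi}v_n^2&\leqslant\int_I\big[5-(1-\theta^2)|\ell x|^{2\gamma}\big]e^{2\Phi}v_n^2\\
&\leqslant\sup_{s\geqslant0}\,\big[5-(1-\theta^2)s^{2\gamma}\big]e^{2\theta s^{1+\gamma}/(1+\gamma)}\,.
\end{align*}
The supremum is finite, because the bracket is negative for large $s$. To conclude, note that
$\Phi\geqslant\theta\mu a^{1+\gamma}/(1+\gamma)$ on $(a,b)$. $\Box$

\medskip
Consider the initial state $f_0=\sum_{n\geqslant1}n^{-1}v_n\varphi_n\in L^2(\Omega)$, and assume that
some $u$ steers it to zero in time $T$. Taking the scalar product of Duhamel's formula for
\eqref{mode} with $v_n$, we find
$$\frac{e^{-\lambda_nT}}{n}=-\int_0^Te^{-\lambda_n(T-t)}\int_a^bu_nv_n\,dx\,dt
\leqslant\sqrt T\,\|u\|_{L^2}\,\|v_n\|_{L^2(a,b)}\,.$$
Insert Lemma~\ref{Lem:Agmon}, take logarithms and divide by $\mu$. Letting $n\to\infty$ and then
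$\theta\to1$ gives
\begin{equation}\label{necessary}
T\,\liminf_{n\to\infty}\frac{\lambda_n}{\mu}\geqslant\frac{a^{1+\gamma}}{1+\gamma}\,.
\end{equation}
Since $\lambda_n\leqslant4\mu^{2/(1+\gamma)}$, this is impossible when $\gamma>1$, and it forces
$T\geqslant a^2/8$ when $\gamma=1$.

\subsection{End of the proof of Theorem \ref{Main}}\label{sub:end}

Statements 1 and 3 are now proved. For $\gamma=1$, let $T^*$ be the infimum of the times in which
\eqref{Grushin} is null controllable. We have shown that $a^2/8\leqslant T^*\leqslant4$. A control
that steers $f_0$ to zero can be extended by zero to any longer time interval, so null
controllability holds for all $T>T^*$. It fails for $T<T^*$ by definition. $\Box$

\section{Proof of Theorem \ref{Sharp}}\label{sec:sharp}

Here $\gamma=1$, so $\ell^2=\mu$. In \eqref{Rayleigh} we have
$\int\psi^2=-2\int s\psi\psi'\leqslant Q(\psi)$. On the whole line, equality holds for
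$\psi=e^{-s^2/2}$. Using truncations of this Gaussian as test functions, we conclude that
$\lambda_n\geqslant\mu$ and $\lambda_n/\mu\to1$. Hence \eqref{necessary} gives $T^*\geqslant a^2/2$.

Conversely, let $a^2/2<\tau<T$. Choose $\varepsilon\in(0,b-a)$ with
$(a+\varepsilon)^2/2<\tau-\varepsilon$, and put $E(x)=e^{\mu x^2/2}$. We repeat the construction of
Subsection~\ref{sub:pos} with this weight.

\smallskip
\emph{First step: the source term.} We use a weighted energy estimate in the manner of Davies
\cite{Davies}. The function $\Phi(t,x)=\frac12\mu x^2\tanh(2\mu t)$ solves
$\partial_t\Phi+(\partial_x\Phi)^2=q$. So, for real $\psi\in L^2(I)$ and $v(t)=e^{-tA_n}\psi$,
identity \eqref{Agmon} gives
$$\frac12\frac{d}{dt}\|e^\Phi v\|^2=-\|\partial_x(e^\Phi v)\|^2\leqslant0\qquad(t>0)\,.$$
Moreover $\Phi(0,x)=0$ and
$\mu x^2/2-\Phi(\varepsilon,x)\leqslant\mu e^{-4\mu\varepsilon}\leqslant1/(4\varepsilon)$. Thus
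$\|Ee^{-\varepsilon A_n}\psi\|\leqslant C\|\psi\|$, and this extends to complex $\psi$. Taking
$\psi=g(z-\varepsilon)$ yields $\|Eg(z)\|\leqslant Ce^{-\mu(\tau-\varepsilon)}\|f_{0,n}\|$ for
$\operatorname{Re}z\geqslant\tau$. The proof of Lemma~\ref{Lem:h}, applied to $Eg$, now gives
$$\|E\,\partial_t^jh(t)\|\leqslant M\,\frac{(2j)!}{8^j}\,,\qquad
M=Ce^{-\mu(\tau-\varepsilon)}\|f_{0,n}\|\,.$$

\emph{Second step: the correction.} We have
$L=\partial_t+\mu-(\partial_x-\mu x)(\partial_x+\mu x)$. The operators
$$J_\pm\psi(x)=\int_{-1}^xe^{\pm\mu(s^2-x^2)/2}\,\psi(s)\,ds$$
satisfy $(\partial_x\pm\mu x)J_\pm\psi=\psi$. Set $R=J_+J_-$ and
$p_k=((\partial_t+\mu)R)^kh$, so that $LRp_k=p_{k+1}-p_k$.

Let $\delta(x)=\mu x|x|/2$. Since $\delta'=\mu|x|$, the kernels of $J_\pm$ are at most
$e^{\delta(x)-\delta(s)}$ for $s\leqslant x$. Hence
$e^{-\delta}|R\psi|\leqslant K(e^{-\delta}|\psi|)$, and the analogue of \eqref{words} is
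$$e^{-\delta}|p_k|\leqslant\sum_{i+j=k}\binom kj\,\mu^{i}\,K^k\big(e^{-\delta}|\partial_t^jh|\big)\,.$$
As $e^{\pm\delta}\leqslant E$, the computation \eqref{sum}, with $\sqrt\mu$ in place of $\mu$, gives
$$\sum_{k\geqslant0}\sup_t\|e^{-\delta}p_k(t)\|\leqslant2M\cosh(2\sqrt\mu)\,.$$
Put $p=\sum_kp_k$ and $w_-=-Rp$. As in Lemma~\ref{Lem:side}, $w_-$ solves $Lw_-=h$, vanishes for
$x=-1$ and for $t\notin(\tau,T)$, and has the regularity stated there. Since
$\partial_xw_-=-\mu xw_--J_-p$, the kernel bounds give
$$|w_-(t,x)|+|\partial_xw_-(t,x)|\leqslant C\mu Me^{2\sqrt\mu}E(x)\,.$$
Because $q$ and $E$ are even, reflection provides $w_+$ with the same bound.

\smallskip
\emph{Third step: the control.} In \eqref{control}, take $\eta=1$ on $[-1,a]$ and $\eta=0$ on
$[a+\varepsilon,1]$. Then
$$\|u_n\|_{L^2}\leqslant C\mu\,\exp\Big(2\sqrt\mu+\mu\,\frac{(a+\varepsilon)^2}2
-\mu(\tau-\varepsilon)\Big)\|f_{0,n}\|\leqslant C\|f_{0,n}\|\,,$$
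by the choice of $\varepsilon$. Summing over $n$ as before proves null controllability in time $T$.
Thus $T^*\leqslant a^2/2$. $\Box$

\section{Conclusion and open problems}\label{sec:ccl}

The threshold $\gamma=1$ comes from the competition between two exponentials: integrating the $n$th
mode in $x$ costs $e^{O(n)}$, while the mode decays like $\exp(-c\,n^{2/(1+\gamma)}t)$.
The proof of Proposition~\ref{Prop:cost} applies to any measurable potential $q(x)$ with
$0\leqslant q\leqslant\mu^2$, which is why the singularity of $|x|^{2\gamma}$ plays no role.

The construction does need $x$ to be one-dimensional and the potential to be independent of time.
We do not know whether an equally explicit formula exists for several variables $x$. We have also
not considered the critical time $T=T^*$, nor control regions other than strips; for the latter,
see the journal version of \cite{BCG} when $\gamma<1$, and \cite{DK} when $\gamma=1$.

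\end{document}
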